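# Quantum phase transition of two-dimensional repulsive fermions with Rabi coupling: exact results at finite interaction range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-dimensional lattice fermions with two Rabi-coupled internal states, which repel each other over a range $R$ with a strength above the Stoner value. Mean-field theory predicts a spontaneous population imbalance when the interaction energy $E_{int}$ exceeds the Rabi energy $E_\Omega$. We test this prediction on the exact ground state. For contact interaction it fails, because the imbalance vanishes at every $E_\Omega>0$. For large but finite $R$ we prove that a quantum phase transition does occur, within a window that shrinks to $E_\Omega=E_{int}$ as $R$ grows. Above the window the imbalance is exactly zero. Below it there is long-range order, and the imbalance approaches $\sqrt{1-E_\Omega^2/E_{int}^2}$. The proof needs neither a spectral gap nor a sign-free representation. We also discuss harmonic confinement.

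## 1. Introduction

Laser fields can coherently couple two hyperfine states of an atomic Fermi gas [1,2], and evidence of the Stoner instability has been found in repulsive $^6$Li mixtures [3]. In Bose gases, the competition between coherent coupling and repulsion produces a ferromagnetic transition that has been observed [4]. It is natural to ask whether fermions have such a transition.

Penna and Salasnich [5] addressed this question in two dimensions by a mean-field decoupling of the contact interaction. They obtained the imbalance

$$\zeta_H=\sqrt{1-E_\Omega^2/E_{int}^2}\tag{1}$$

when $E_{int}$ exceeds both $E_\Omega$ and the kinetic scale $E_{kin}$ (their condition B). They found a balanced gas when $E_\Omega$ is the largest of the three energies (condition A). The same approximation has been applied to sound modes [6] and to three dimensions [7]. Its reliability is not obvious. Without Rabi coupling, diagrammatic Monte Carlo calculations find a low-density Stoner transition in a single two-dimensional valley only if the momentum transfer is cut off [8].

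Mean-field theory becomes exact for infinite interaction range [9,10], including for the correlation functions of lattice fermions [11]. As stressed in [11], this does not imply a transition at any finite range. Finite-range transitions have been proved for classical systems [12,13] and for small quantum perturbations of classical models [14]. Yin and Lucas [15] proved symmetry breaking in certain gapless magnets under a Peierls condition. To locate the transition of a Fermi gas one must also prove that the order parameter is *exactly* zero on the other side. There the Fermi surface obstructs cluster expansions, and the fermionic signs rule out the usual correlation inequalities.

In this paper we prove both sides of the transition for $E_{int}>E_{kin}$ at large finite range. The main new step is the treatment of the balanced side. We expand only the world lines that carry a flipped spin, and control everything else by energy inequalities. This adapts the path methods for Ising models [16,17] to complex weights. On the polarized side we combine contours [12] with exponential weights [18], in the spirit of [15]. We also show that a nonzero range is necessary.

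## 2. Model Hamiltonian

On a periodic $L\times L$ square lattice of unit spacing, the Hamiltonian is

$$H=\sum_{\mathbf k,\sigma}\xi_{\mathbf k}c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}+g\sum_{x,y}v(x-y)n_{x\uparrow}n_{y\downarrow}+\frac{E_\Omega}{2}\sum_y\sigma^1_y .\tag{2}$$

Here $\xi_{\mathbf k}=(\hbar^2/m)(2-\cos k_1-\cos k_2)$ and $E_\Omega=\hbar\Omega>0$. We write $\sigma^1=c^\dagger_\uparrow c_\downarrow+{\rm h.c.}$ and $\sigma^3=n_\uparrow-n_\downarrow$.

The potential is the convolution $v=w*w$, where $w(x)\propto\phi(x/R)$, $\sum_xw(x)=1$ and $R$ is an integer. The fixed profile $\phi\ge0$ is smooth, even and supported in $[-\frac12,\frac12]^2$, with $\phi(0)>0$. For $R=1$, Eq. (2) is the lattice form of the model of [5]. As in that work, we put

$$E_{int}=gn,\qquad E_{kin}=g_cn,\qquad g_c=2\pi\hbar^2/m .$$

We fix a density $0<n<1/2$ and a strength $g>g_c$.

To define the imbalance, introduce a detuning $\delta$:

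$$K=H-\mu\hat N-\delta\hat Z,\qquad \hat Z=\hat N_\uparrow-\hat N_\downarrow .$$

Let $E_0$ be the lowest eigenvalue of $K$, and $G(\mu,\delta)=\lim_{L\to\infty}E_0/L^2$. By the equivalence of ensembles [19], the energy density at density $n$ is

$$\mathcal E(\delta)=\max_\mu\,[\mu n+G(\mu,\delta)].\tag{3}$$

Both $G$ and $\mathcal E$ are even and concave in $\delta$. The spontaneous imbalance is

$$\zeta=\lim_{\delta\downarrow0}\frac{\mathcal E(0)-\mathcal E(\delta)}{n\delta}.\tag{4}$$

The limits $L\to\infty$ and $\delta\downarrow0$ are thus taken at fixed $R$. We may assume that $L$ is large and divisible by all lengths introduced below.

### Mean-field quantities

Let $e(\rho)$ be the kinetic energy density of a single Fermi sea of density $\rho\in[0,1]$, and $E_F=e'(n)$. The density of states of the square lattice is $m/(\pi^2\hbar^2)$ times a complete elliptic integral, which is at least $\pi/2$. It is singular only at half filling. Hence $0\le e''\le g_c$, $e''(n)>0$ and $E_F\le E_{kin}$. Extending $e$ to $[0,2]$ with $e''=g_c$, we have, for some $c>0$,

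$$e(\rho)+e(\rho')\ge e(\rho+\rho')-g_c\rho\rho',\qquad e(\rho)-e(n)-E_F(\rho-n)\ge c(\rho-n)^2 .\tag{5}$$

With $(s)_\pm=\max(\pm s,0)$, define

$$X_0=-\min(E_\Omega/g,n),\qquad Z_0=\sqrt{n^2-X_0^2},\qquad E_+=(E_\Omega-gn)_+,$$

$$\mathcal E_H(n)=e(n)+\tfrac14gX_0^2+\tfrac12E_\Omega X_0,\qquad \mu_0=\mathcal E_H'(n)=E_F-\tfrac12E_+ .$$

For a parabolic band, $e(n)=g_cn^2/2$, these are the formulas of [5].

We assume $E_\Omega\ne E_{int}$. The letters $c,C$ denote positive constants independent of $R$ and $L$. The letter $\varepsilon$ denotes errors that tend to zero, uniformly in large $L$, as $1/R$, $|\mu-\mu_0|$ and $|\delta|$ tend to zero. Distances are measured in the maximum norm.

### Local averages

Let $k_y$ be the kinetic energy at site $y$, with each hopping term shared equally between its two sites. Define

$$\kappa=w*k,\qquad\rho=w*(n_\uparrow+n_\downarrow),\qquad X=w*\sigma^1,\qquad Z=w*\sigma^3 .$$

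Up to a constant, $H-\mu_0\hat N=\sum_xh_x$, where

$$h=\kappa+\tfrac g4(\rho^2-Z^2)+\tfrac12E_\Omega X-\mu_0(\rho-n)-\mathcal E_H(n).$$

Put $p(\nu)=\max_{0\le\rho\le1}[\nu\rho-e(\rho)]$ and $\boldsymbol\sigma=(\sigma^1,\sigma^3)$. For any weights $u_y\ge0$,

$$\sum_yu_y\big[k_y-\nu n_y-\mathbf B\cdot\boldsymbol\sigma_y+p(\nu+|\mathbf B|)+p(\nu-|\mathbf B|)\big]\ge-C\sum_{\langle y,y'\rangle}|u_y-u_{y'}|-\frac CL\sum_yu_y.\tag{6}$$

To see this, replace the hopping weight $(u_y+u_{y'})/2$ by $\sqrt{u_yu_{y'}}$, which costs the first error. The one-particle operator becomes $\sqrt u\,A\sqrt u$, with $A=\xi-\nu-\mathbf B\cdot\boldsymbol\sigma$. Its second quantization is at least $-{\rm Tr}(uA_-)$. Replacing the momentum sum by an integral costs the second error.

For numbers $(\kappa,\rho,X,Z)$, set $\rho_\pm=(\rho\pm\sqrt{X^2+Z^2})/2$. Let $\mathcal C$ be the compact set

$$0\le\rho_-\le\rho_+\le1,\qquad e(\rho_+)+e(\rho_-)\le\kappa\le\|k_y\| .$$

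We shall use the following transfer principle. *If $F=F_1(\kappa)+F_2(X)+F_3(\rho,Z)$ is continuous and nonnegative on $\mathcal C$, then the operator $F_x$ satisfies $F_x\ge-\varepsilon$.*

The operator is well defined because $\rho_x$ and $Z_x$ commute. All commutators of the four averages have norm $O(R^{-2})$. Along any sequence with $R\to\infty$, they therefore commute in the $C^*$-algebra of bounded operator sequences modulo null sequences. Their joint spectrum obeys every linear inequality that they satisfy asymptotically. The on-site bounds $\mathbf e\cdot\boldsymbol\sigma_y\le n_y$ and $\mathbf e\cdot\boldsymbol\sigma_y\le2-n_y$, for unit vectors $\mathbf e$, give $0\le\rho_\pm\le1$. Equation (6) with $\mathbf B$ along $(X,Z)$ and $\nu\pm|\mathbf B|=e'(\rho_\pm)$ gives the bound on $\kappa$. So the joint spectrum lies in $\mathcal C$, and the negative part of $F_x$ tends to zero in norm.

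Completing squares gives

$$h=\Theta+\frac{g-g_c}{4}(\rho^2-X^2-Z^2)+\frac g4(X-X_0)^2+\frac{E_+}2(\rho+X),\tag{7}$$

where $\Theta=\kappa-e(n)-E_F(\rho-n)+g_c\rho_+\rho_-$. By (5), $\Theta\ge c(\rho-n)^2$ on $\mathcal C$. All four terms are thus nonnegative, and $h$ vanishes only at $(e(n),n,X_0,\pm Z_0)$.

We also need the affine functions

$$\begin{aligned}Q^\pm&=h+\tfrac g4(Z\mp Z_0)^2-\tfrac g4(\rho-n)^2\\&=\kappa-e(n)-E_F(\rho-n)+\tfrac12\max(E_\Omega,gn)\big[\rho-(X_0X\pm Z_0Z)/n\big].\end{aligned}$$

They have the form of the bracket in (6), with $\nu+|\mathbf B|=E_F$ and $\nu-|\mathbf B|<0$. On $\mathcal C$, and hence for operators up to errors $\varepsilon$,

$$h\ge c(Z^2-Z_0^2)^2,\qquad h\le CQ^\pm,\qquad Q^\pm\le C\,[h+Z_0(\pm Z)_-].\tag{8}$$

The first bound follows from (7) and

$$Z^2-Z_0^2=(\rho^2-n^2)-(X^2-X_0^2)-(\rho^2-X^2-Z^2).$$

The second follows from $Q^\pm\ge c(\rho_+-n)^2+(gn-E_F)\rho_-\ge c'(\rho-n)^2$. For the third, when $Z_0>0$, use $(Z\mp Z_0)^2=(|Z|-Z_0)^2+4Z_0(\pm Z)_-$ and the first bound. When $Z_0=0$, use $Z^2\le\rho^2-X^2\le Ch$.

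## 3. Ground-state properties

Let $\omega_+$ be the Fermi sea of density $n$ with all spins along $(X_0,Z_0)$. The variance of $\rho_x$ in this state is $O(R^{-2})$, so $\omega_+(h_x)\le\varepsilon$. Together with $h_x\ge-\varepsilon$, this gives $\mathcal E(0)\to\mathcal E_H(n)$ as $R\to\infty$.

The corresponding trial states at a nearby density $n'$ give

$$G(\mu,\delta)\le G(\mu,0)\le\mathcal E_H(n')-\mu n'+o(1).$$

Since $\mathcal E_H$ is strictly convex, any fixed neighbourhood of $\mu_0$ contains the maximizers in (3) for large $R$ and small $\delta$. We may therefore keep $\mu$ close to $\mu_0$.

### A local energy inequality

Divide the lattice into $R\times R$ *cells*. Let $S$ be a union of cells and $d(x)$ the distance from $S$. A *frame* is a function $f_x=\pm1$ that is constant on cells and changes sign only across sides of cells of $S$. For an integer $J\ge1$, put $R'=(2J+1)R$ and $S'=\{d\le R'\}$. Assume that $\delta=0$ or $f\equiv1$.

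Given any state $\omega$ and $1\le j\le J$, construct a new state in two steps. First exchange $\uparrow$ and $\downarrow$ wherever $f=-1$. Then discard the state in $D_j=\{d\le2jR\}$ and substitute the restriction of $\omega_+$. There are three kinds of sites.

* If $d(x)\le(2j-1)R$, the new expectation of $h_x$ is at most $\varepsilon$.
* If $d(x)>(2j+1)R$, it is unchanged, because $f$ is constant on the support of $h_x$.
* In the remaining layer, it is at most $C\omega\big(h_x+Z_0(f_xZ_x)_-\big)+\varepsilon$.

For the last claim, use $h\le CQ^+$ and split $Q^+_x$ into its parts inside and outside $D_j$. The bonds crossing the boundary contribute $O(1/R)$. The inner part is at least $-\varepsilon$ before the substitution, by (6), and at most $\varepsilon$ afterwards. The new expectation of $Q_x^+$ is therefore at most $\omega(Q_x^{f_x})+\varepsilon$, and the third bound in (8) applies.

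The terms $(\mu-\mu_0)\hat N$ and $\delta\hat Z$ change by at most $\varepsilon|S'|$. The new state has energy at least $E_0$, so

$$t_j\le Y+C(t_{j+1}-t_j),\qquad t_j=\sum_{d(x)\le(2j-1)R}\omega(h_x),$$

where

$$Y=\omega(K)-E_0+CZ_0\sum_{R<d(x)\le R'}\omega\big((f_xZ_x)_-\big)+\varepsilon|S'|\ge0 .$$

Equivalently, $t_j\le\lambda t_{j+1}+(1-\lambda)Y$ with $\lambda=C/(1+C)<1$. Iterating, as in the hole-filling method [20], gives $t_1\le Y+C\lambda^J|S'|$. Since $\omega$ was arbitrary,

$$K-E_0\ge\sum_{d(x)\le R}h_x-CZ_0\sum_{R<d(x)\le R'}(f_xZ_x)_--(C\lambda^J+\varepsilon)|S'|.\tag{9}$$

The constants do not depend on $J$. The error is proportional to the size of $S'$ and not to the total volume.

### Regime $E_{int}<E_\Omega$

Here $Z_0=0$. We use the dressed states $a=(c_\uparrow-c_\downarrow)/\sqrt2$ and $b=(c_\uparrow+c_\downarrow)/\sqrt2$, for which $\sigma^1=n^b-n^a$ and $\sigma^3=a^\dagger b+b^\dagger a$. A spontaneous imbalance requires arbitrarily long world lines of $b$ particles. We show that each step of such a line costs essentially a factor $E_{int}/E_\Omega$.

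**Wave packets.** Let $\ell=\lfloor\sqrt R\rfloor$. Choose a smooth $\chi$ supported in $[-\frac12,\frac32]$, with $\chi(1-s)=\chi(s)$ and $\chi(s)^2+\chi(-s)^2=1$ for $|s|\le\frac12$. The functions

$$\sqrt{2/\ell}\;\chi(s)\cos\big(\pi(q+\tfrac12)s\big),\qquad s=(y+\tfrac12)/\ell-r,$$

with $r$ an integer and $q=0,\dots,\ell-1$, form the orthonormal local cosine basis of the one-dimensional lattice [21]. We call their two-dimensional products *orbitals* $\varphi_i$. Each has a central site $y_i$ and an energy $\xi_i$, the value of $\xi$ at the momenta $\pi(q+\frac12)/\ell$. An orbital belongs to the cell containing $y_i$.

If the derivatives of $u$ of each order $r$ are $O(R^{-r})$, then

$$\sum_j|\langle\varphi_j,(\xi-\xi_i)\varphi_i\rangle|\le C/\ell,\qquad\sum_j|\langle\varphi_j,(u-u(y_i))\varphi_i\rangle|\le C\ell/R.\tag{10}$$

Indeed, $(\xi-\xi_i)\varphi_i$ and $(u-u(y_i))\varphi_i$ are packets with the same frequencies as $\varphi_i$ and smooth envelopes of relative size $1/\ell$ and $\ell/R$. Only boundedly many centres contribute. Two summations by parts in each direction give the summable factor $(1+|q_1-q_1'|)^{-2}(1+|q_2-q_2'|)^{-2}$.

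Write $s_i=a_i^\dagger b_i+b_i^\dagger a_i$, $n_i=n_i^a+n_i^b$ and $v_{ij}=v(y_i-y_j)$. Applying (10) to $u=R^2w(x-\cdot)$ gives

$$K=K_0-\frac g2\sum_{i<j}v_{ij}s_is_j+K_w-\delta\sum_is_i,\tag{11}$$

$$K_0=\sum_i\Big[(\xi_i-\mu)n_i+\frac{E_\Omega}2(n_i^b-n_i^a)\Big]+\frac g2\sum_{i<j}v_{ij}n_in_j .$$

We call the four monomials in each $s_is_j$ *strong*. The remainder $K_w$ is a sum of *weak* monomials. Each of these has degree at most four, contains an even number of $b,b^\dagger$ operators, and touches orbitals at most $2R$ apart. The absolute coefficients of the weak monomials touching a given orbital sum to at most $\varepsilon$.

An orbital is *low* if $\xi_i<E_F$ and *high* otherwise. Riemann sums give

$$\Big|\sum_{j\ \rm low}v_{ij}-n\Big|\le\varepsilon.\tag{12}$$

The reference state has one $a$ particle in each low orbital and nothing else. Let $N_\Delta$ count the orbitals of the cell $\Delta$ that are not in their reference state.

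Apply (9) with $f\equiv1$ and $J$ large, and use $h\ge cQ^+$. Let $u=w*1_{\{d\le R\}}$, which equals 1 on $S$. By (10), $\sum_{d\le R}Q_x^+$ differs by at most $\varepsilon|S|$ from

$$\sum_iu(y_i)\big[(\xi_i-E_F)n_i^a+(E_F-\xi_i)_++(\xi_i-E_F+E_\Omega)n^b_i\big].$$

Each bracket is nonnegative. It is at least $\min(|\xi_i-E_F|,E_\Omega-E_F)$ when orbital $i$ is not in its reference state. The fraction of orbitals with $|\xi_i-E_F|\le C\theta$ is at most $C'\theta+\varepsilon$. For small $\theta>0$ we conclude that

$$K-E_0\ge2\theta\sum_{\Delta\subset S}N_\Delta-(C\theta^2+\varepsilon)|S|.\tag{13}$$

**World lines.** Let $\Psi$ be any ground state. Fix an orbital $o$ and an integer $M$, and put $\tau_0=(M+10)R$. Obtain $K'$ from $K$ by deleting the detuning terms within distance $(M+10)R^2$ of $y_o$. Then

$$\langle\Psi,s_o\Psi\rangle=\langle\Psi,e^{-\tau_0(K'-E_0)}s_o\,e^{-\tau_0(K'-E_0)}\Psi\rangle+O_{M,R}(\delta),\tag{14}$$

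uniformly in $L$. We take $\delta$ so small that $\exp(2\tau_0\|K'-K\|)\le2$.

Expand both exponentials in Dyson series around $K_0$, in the occupation basis of the orbitals. In finite volume the series converge absolutely. They define a complex measure $\mathcal A$ on trajectories, and we must bound its total mass. A monomial acting at a given time is a *vertex*.

A *piece* is a maximal time interval during which an orbital contains a $b$ particle and is touched by no vertex. It is *single* or *double* according as $n^a=0$ or $1$ in that orbital. A piece ending at a strong vertex is single.

At a strong or weak vertex, an even number of orbitals change their $b$ occupation. We join the corresponding pieces in pairs by a fixed rule. If a touched orbital keeps its $b$ particle, we join its two adjacent pieces. The resulting *lines* can end only at the source $s_o$, at a detuning vertex, or at the times $\pm\tau_0$.

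Divide space-time into *boxes* of $R\times R$ cells and duration $R$, with the source at the middle time of its box. Space-time distances are measured in cells and in units of time. Let $B^*$ and $B^{**}$ be the unions of the $3^3$ and $5^3$ boxes centred on $B$. For a small $\eta>0$, to be chosen, we use the following terms.

* $B$ is *good* if $N_\Delta\le\eta R^2$ in all its cells throughout its duration, and *bad* otherwise.
* $B$ is *crossed* if part of a line, lying in $B^*$, joins $B$ to a point at distance at least $R/2$ from $B$.
* $B$ is *open* if it is crossed or $B^{**}$ contains a bad box.

Our aim is the estimate

$$|\mathcal A(\text{all boxes of }\mathcal S\text{ are open})|\le2e^{-cR|\mathcal S|}\tag{15}$$

for every set $\mathcal S$ of boxes lying between 3 and $M+4$ boxes from the source.

**Reduction to diagrams.** Prescribe which boxes of $\bigcup_{B\in\mathcal S}B^{**}$ are good. There are at most $2^{125|\mathcal S|}$ choices. Let $\mathcal S_0$ consist of those $B\in\mathcal S$ for which $B^{**}$ is entirely good. The number of bad boxes satisfies $n_{\rm bad}\ge(|\mathcal S|-|\mathcal S_0|)/125$.

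Put $\mathcal U=\bigcup_{B\in\mathcal S_0}B^*$. A *segment* is a connected component of the restriction of a line to $\mathcal U$, including any vertices at its ends. Its *length* is its total duration plus its number of passages through vertices. Call it *long* if its length is at least $R/6$. Only long segments can cross a box, and a long segment of length $l$ crosses at most $Cl/R$ boxes.

For a family $\mathcal T$ of long segments, let $F(\mathcal T)=1$ if every box of $\mathcal S_0$ is crossed by a member of $\mathcal T$, and $F(\mathcal T)=0$ otherwise. Möbius inversion gives

$$F(\mathcal T')=\sum_{\mathcal T\subset\mathcal T'}\hat F(\mathcal T),\qquad|\hat F(\mathcal T)|\le2^{|\mathcal T|}.\tag{16}$$

The coefficient $\hat F(\mathcal T)$ depends only on the cells and times along the segments. It vanishes unless their total length is at least $cR|\mathcal S_0|$. Applying (16) to the family of all long segments of a trajectory, we need only the amplitude for a given family to be present. No condition is placed on the other lines.

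A piece is *plain* if both its ends are strong vertices, and *collective* if it is plain and lies on a high orbital. A *diagram* records all the data of $\mathcal T$, except that a collective piece is labelled by its cell instead of its orbital. Its weight is the product of the following factors:

* the absolute coefficient of each vertex, maximized over any unspecified orbitals;
* $e^{-(E_\Omega-\varepsilon)\tau}$ for each single piece of duration $\tau$;
* $e^{-E_b\tau}$ for each double piece, where $E_b=(E_\Omega-E_F)/2>0$;
* $\eta R^2$ for each collective piece.

We now show that, after summation over the unspecified orbitals, the amplitude density with respect to the vertex times obeys

$$|\text{amplitude}|\le2e^{-cR^2n_{\rm bad}}\times\text{weight}.\tag{17}$$

The amplitude is an expectation in $\Psi$ of a time-ordered product. Between the recorded vertices, the generator is $K'-E_0$ without the strong and weak monomials that touch a current piece. This generator is compressed to the subspace where those orbitals have their prescribed states and the current goodness conditions hold.

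First we bound the generator from below. Given a vector in this subspace, reset each orbital carrying a piece to the state with just one $a$ particle. For a single piece this lowers $K_0$ by exactly $E_\Omega$. For a double piece it lowers $K_0$ by at least

$$\xi_i-\mu+\frac{E_\Omega}2+\frac g2\sum_{j\ne i}v_{ij}n_j^a\ge E_\Omega-E_F-C\eta-\varepsilon .$$

Here we used (12) and the goodness of all boxes adjacent to $\mathcal U$. In the reset vector, the omitted strong terms have zero expectation, and the omitted weak terms contribute at most $\varepsilon$ per piece. Applying $K\ge E_0$ to that vector gives the stated damping rates. The difference $K'-K$ accounts for the factor 2.

Next we sum over the orbital of each collective piece. During its lifetime, store that orbital in an auxiliary space with basis $|i\rangle$. The two ends of the piece then act by

$$V=\sum_{i\in\Delta,\ i\ \rm high}b_i^\dagger a_i\otimes|i\rangle\qquad\text{and}\qquad V^\dagger .$$

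The operator $V^\dagger V$ is at most the number of occupied high orbitals in $\Delta$. Spin flips preserve this number, and it is at most $\eta R^2$ in a good box. Each end therefore costs $\sqrt\eta R$. The coefficient $v_{ij}$ is a multiplication operator on the auxiliary spaces, inserted after the creations and before the annihilations at its vertex. The generators and all compatibility conditions are diagonal in the stored orbitals, so the preceding bounds are unaffected.

Finally, for each bad box, specify the first time $\tau_B$ at which goodness fails, and the first cell $\Delta_B$, in a fixed order, where it does. Before $\tau_B$ the goodness condition is imposed by compression. The failure occurs either at the initial time of the box or at a vertex touching it. The absolute coefficients of these vertices sum to at most $CR^4$. One vertex may spoil several neighbouring boxes, which gives at most $C^{n_{\rm bad}}$ groupings. All these choices together cost at most $CR^7$ per bad box.

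To obtain the compensating gain, propagate the norm $\|e^{-W(\tau)}\psi\|$, with

$$W(\tau)=\theta\sum_{B\ \rm bad}(1+\tau_B-\tau)\,1_{\{\tau_B<\tau<\tau_B+1\}}\,N_{\Delta_B}.$$

At $\tau_B$ we have $N_{\Delta_B}>\eta R^2$, so the jump of $W$ gains a factor $e^{-\theta\eta R^2}$. The recorded vertices, the pieces and the source do not touch a cell while it appears in $W$.

Between jumps, the generator is conjugated by $e^{-W}$ and acquires the term $\dot W$. In its Hermitian part, conjugation multiplies each matrix element by the hyperbolic cosine of the change of $W$. This alters the operator by at most $C\theta^2R^2$ per active cell. At most two terms of $W$ act on the same cell, so $\dot W\ge-2\theta\sum N_\Delta$, summed over the active cells. We control this by applying (13), in place of $K\ge E_0$, to the reset vector. Each bad box thus contributes at most

$$CR^7\exp[-(\theta\eta-C\theta^2-\varepsilon)R^2].$$

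Choosing $\theta$ as a small multiple of $\eta$ proves (17).

**Summation of diagrams.** Since $E_\Omega>gn$, we can choose $0<\alpha<E_b/4$ such that

$$q_0=\frac{e^{2\alpha}gn}{E_\Omega-2\alpha}<1.\tag{18}$$

Multiply the weights by $e^{2\alpha\cdot\text{length}}$. Regard a diagram as a graph whose edges are its pieces. Strong vertices have degree at most two. Weak vertices, which different segments may share, have degree at most eight.

In each connected component choose a rooted spanning tree containing all the plain pieces. This is possible unless the component is a single cycle of plain pieces, in which case we omit one piece. Keep the pieces outside the tree as terminal half-edges, and bound their damping factors by 1. These data determine the component. Indeed, a half-edge on a specified orbital ends at the next recorded vertex on that orbital or at the boundary of $\mathcal U$. In the exceptional cycle, the two terminal half-edges are joined to each other.

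Charge the factor $\eta R^2$ to every outgoing half-edge labelled by a cell. This can only overcount. Let $x_d$ and $y_d$ bound the total weight of the branches of depth at most $d$ that grow from a half-edge labelled by an orbital and by a cell, respectively. Integrating over the time of the next vertex gives

$$\begin{aligned}x_{d+1}&\le1+z_d+\frac{e^{2\alpha}g}{E_\Omega-2\alpha-\varepsilon}\big[(n+\varepsilon)x_d+C\eta y_d+C(1+z_d)\big],\\ y_{d+1}&\le1+C\,[x_d+\eta y_d+1+z_d],\end{aligned}\tag{19}$$

where $z_d=C\varepsilon(1+2x_d)^7$ accounts for a weak vertex.

The factor $g$ is the coefficient $g/2$ times the two time directions in which a line can leave a strong vertex. In the first bracket, the first term describes continuation on a low orbital and uses (12). The second describes a collective piece. The third describes a line that leaves $\mathcal U$, or continues on a high orbital without next meeting a strong vertex.

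The constants in (19) are independent of small $\eta$. By (18), we can choose a large $x_*$, then $y_*=C'(1+x_*)$, then $\eta$ small, and finally $\varepsilon$ small, so that (19) preserves $x_d\le x_*$, $y_d\le y_*$ and $z_d\le1$. The branch sums are therefore bounded. Summing over the root, the total modified weight of one component is at most $CR^5|\mathcal S_0|$.

Half of the inserted exponential yields $e^{-c\alpha R|\mathcal S_0|}$, by the lower bound on the total length. The other half yields $e^{-\alpha R/6}$ per segment, which absorbs the factor $2^{|\mathcal T|}$ in (16). The sum over unordered sets of components is thus at most

$$\exp\big[-c\alpha R|\mathcal S_0|+CR^5e^{-\alpha R/6}|\mathcal S_0|\big].$$

Together with (17) and the lower bound on $n_{\rm bad}$, this proves (15) for large $R$.

**Vanishing of the imbalance.** The line that starts at the source ends more than $M+5$ boxes away, and it crosses the boxes that it meets on its way out. Examine, in a fixed order, the boxes at box distance 3 from the source and the neighbours, at distance at least 3, of boxes already found open. Stop when $M$ open boxes have been found. This happens for every trajectory.

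At most $CM$ boxes are examined, so there are at most $2^{CM}$ mutually exclusive outcomes. In each outcome, write $1_{\text{not open}}=1-1_{\text{open}}$, expand, and apply (15). Equation (14) becomes

$$|\langle\Psi,s_o\Psi\rangle|\le2(Ce^{-cR})^M+O_{M,R}(\delta).$$

Fix $R$ so large that $Ce^{-cR}<1$. Let $\delta\to0$ and then $M\to\infty$. It follows that $\langle\hat Z\rangle/L^2\to0$ uniformly in $L$. Using $\Psi$ as a trial state at zero detuning gives $G(\mu,0)-G(\mu,\delta)=o(\delta)$. Taking for $\mu$ a maximizer of (3) at $\delta=0$, we get $\mathcal E(0)-\mathcal E(\delta)=o(\delta)$.

The same $R$ works for all larger Rabi energies. Raising $E_\Omega$ by $E'$ and lowering $\mu$ by $E'/2$ adds $E'\hat N^b$ to $K$. This term vanishes in the trial states and cannot increase in the construction leading to (9). In (17) it only improves the damping. We have proved the following.

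**Condition A.** *For every $\gamma>0$ there is $R_0$ such that $\zeta=0$ whenever $R\ge R_0$ and $E_\Omega\ge(1+\gamma)E_{int}$.*

### Regime $E_\Omega<E_{int}$

Now $Z_0=n\zeta_H>0$, and we set $\delta=0$. Any ground state defines a probability distribution for the occupations $n_{x\sigma}$. Every configuration satisfies $|Z_x-Z_y|\le C|x-y|/R$.

**Probability of a contour.** Group the cells into *blocks* of side $R'=(2J+1)R$. Call a block *faulty* if $|Z_x|<Z_0/2$ at one of its sites. Let $\Gamma$ be a set of $k$ blocks, and let $f$ be a frame for $S=\Gamma$ that is constant on blocks. Denote by $\mathcal F(\Gamma,f)$ the event that all blocks of $\Gamma$ are faulty and $f_xZ_x\ge0$ on $S'\setminus S$.

By (8) and (9), $K-E_0\ge W-9(C\lambda^J+\varepsilon)kR'^2$, where now

$$W=c\sum_{x\in S}(Z_x^2-Z_0^2)^2-C\sum_{R<d(x)\le R'}(f_xZ_x)_- .$$

A faulty block contains at least $cR^2$ sites with $|Z_x|\le3Z_0/4$. Hence $W\ge c_1kR^2$ on $\mathcal F(\Gamma,f)$, with $c_1$ independent of $J$. Fix $J$ large, and then take $\varepsilon$ small, so that

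$$K-E_0\ge W-\tfrac12c_1kR^2.\tag{20}$$

The function $W$ depends on at most $CkR^2$ occupations, and changes by at most $C$ when one of them changes. Thus $\|K-e^{\theta W}Ke^{-\theta W}\|\le C\theta kR^2$ for $0\le\theta\le1$. The vector $e^{\theta W}\Psi$ is an eigenvector of $e^{\theta W}Ke^{-\theta W}$ with eigenvalue $E_0$. Evaluating (20) in this vector gives

$$\frac12\frac d{d\theta}\ln\langle e^{2\theta W}\rangle\le\big(\tfrac12c_1+C\theta\big)kR^2 .$$

Integration and Markov's inequality, with a small fixed $\theta$, yield

$${\rm Prob}\,\mathcal F(\Gamma,f)\le e^{-ckR^2}.\tag{21}$$

**Long-range order.** Assign to each block the sign of $Z$ at a fixed corner, counting zero as positive. For large $R$, the sign of $Z$ is constant on each nonfaulty block and agrees between adjacent nonfaulty blocks. A *wall* is a side separating blocks of opposite sign.

Group the faulty blocks into clusters, counting contact at a corner as a connection. Each wall belongs to exactly one cluster. All walls meeting at a corner belong to the same cluster, so the walls of each cluster form closed curves.

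Call a cluster $\Gamma$ *small* if its neighbourhood $S'$ misses a whole row and a whole column of blocks. Its walls are then the discontinuities of a function $f_\Gamma=\pm1$ that equals 1 outside the rectangle spanned by $S'$. The product of $f_\Gamma$ and the block sign is constant on $S'$. Hence one of the events $\mathcal F(\Gamma,\pm f_\Gamma)$ occurs.

Let $\Gamma_\infty$ be the union of the remaining clusters, and let $f_\infty$ be the block sign times the product of all the $f_\Gamma$. Each $f_\Gamma$ equals 1 on the neighbourhood of a remaining cluster. This is because that neighbourhood is connected, contains no wall of $\Gamma$ in its interior, and extends outside the rectangle. So $\mathcal F(\Gamma_\infty,f_\infty)$ occurs.

If $\Gamma_\infty$ is empty and neither $x$ nor $y$ lies in one of the rectangles, then $Z_xZ_y>0$. There are at most $C^k$ small clusters of $k$ blocks whose rectangle contains a given site. There are also at most $C^k$ choices of $\Gamma_\infty$ with $k$ blocks, since each of its components has at least $L/R'-2$ blocks. Each set admits at most $2^{4k+1}$ frames. By (21),

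$${\rm Prob}(Z_xZ_y\le0)\le\sum_{k\ge1}C^ke^{-ckR^2}\le\varepsilon .$$

The uniform mixture of all ground states is translation invariant. Comparison with $\omega_+$ gives $\langle h_x\rangle\le\varepsilon$, and then (8) gives $\langle(Z_x^2-Z_0^2)^2\rangle\le\varepsilon$. Therefore

$$\langle Z_xZ_y\rangle\ge Z_0^2-\varepsilon\qquad\text{for all }x,y.\tag{22}$$

**Value of the imbalance.** By (22), some ground state $\Psi$ of definite parity under $\uparrow\leftrightarrow\downarrow$ has $\|\hat Z\Psi\|\ge(Z_0-\varepsilon)L^2$. Following [22], consider

$$\frac1{\sqrt2}\Big(\Psi+\frac{\hat Z\Psi}{\|\hat Z\Psi\|}\Big).$$

In this state $\langle\hat Z\rangle=\|\hat Z\Psi\|$. Its energy is $E_0+O(L^{-2})$, because $\|[\hat Z,[K,\hat Z]]\|=O(L^2)$. Thus $G(\mu,\delta)\le G(\mu,0)-(Z_0-\varepsilon)|\delta|$ for all $\mu$ near $\mu_0$, and (3) gives $n\zeta\ge Z_0-\varepsilon$.

Conversely, concavity and the transfer principle give, for each fixed $\delta>0$,

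$$\limsup_{R\to\infty}n\zeta\le\limsup_{R\to\infty}\frac{\mathcal E(0)-\mathcal E(\delta)}\delta\le\max_{\mathcal C}\,(Z-h/\delta).$$

By (7), the right side tends to $Z_0$ as $\delta\downarrow0$.

All constants are uniform for $0\le E_\Omega\le(1-\gamma)E_{int}$. So is the transfer principle, since $E_\Omega$ may be allowed to converge along the sequence used in its proof. We have proved the following.

**Condition B.** *For every $0<\gamma<1$ there is $R_0$ such that $\zeta>0$ whenever $R\ge R_0$ and $0<E_\Omega\le(1-\gamma)E_{int}$. Uniformly on this interval, $\zeta\to\sqrt{1-E_\Omega^2/E_{int}^2}$ as $R\to\infty$.*

To summarize, at every sufficiently large finite range the imbalance is positive on an interval of Rabi energies and identically zero on a half-line. The gas therefore has a quantum phase transition, and

$$\lim_{R\to\infty}\inf\{E_\Omega>0:\zeta=0\}=\lim_{R\to\infty}\sup\{E_\Omega>0:\zeta>0\}=gn.\tag{23}$$

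## 4. Discussion and inclusion of harmonic confinement

The range of the interaction is essential. For $R=1$ one has $n_{x\uparrow}n_{x\downarrow}=n_x(n_x-1)/2$, which is invariant under all spin rotations. As in Larmor's theorem, the Rabi coupling and the detuning then form a single uniform field. The energy depends on them only through $\sqrt{E_\Omega^2+4\delta^2}$, and its slope in this variable is at most $n/2$ in magnitude. Hence

$$0\le\mathcal E(0)-\mathcal E(\delta)\le\frac n2\Big(\sqrt{E_\Omega^2+4\delta^2}-E_\Omega\Big)\le\frac{n\delta^2}{E_\Omega}.\tag{24}$$

Thus *$\zeta=0$ for contact interaction, at every strength, density and $E_\Omega>0$*. The argument applies equally to any spin-independent regularization in the continuum.

The disagreement with [5] comes from the exchange term. In a Slater determinant,

$$\langle n_{x\uparrow}n_{x\downarrow}\rangle=\tfrac14\big(\langle n_x\rangle^2-\langle\sigma_x^3\rangle^2-\langle\sigma_x^1\rangle^2-\langle\sigma_x^2\rangle^2\big),$$

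where $\sigma^2$ is the remaining spin component. The decoupling of [5] keeps only the first two terms, and so creates an easy axis that the contact model lacks. At large range the exchange energy is small and the easy axis is real. This is why Eq. (1) is recovered there.

Consider now a spin-independent harmonic trap. The rotation argument is unchanged, and (24) holds for the total energy with $n$ replaced by the particle number. A cloud with contact interaction therefore has no macroscopic net imbalance as the detuning goes to zero.

For large range and $g>g_c$, one may combine conditions A and B with the local density approximation. This gives a polarized core where $gn(\mathbf r)>E_\Omega$ and a balanced rim, which is the profile proposed in [5]. We have not proved the local density approximation, so this last statement is a prediction.

## 5. Conclusions

We have determined when the ferromagnetic transition predicted for Rabi-coupled repulsive fermions with $g>g_c$ survives in the exact ground state, at the two extremes of the interaction range. It is absent for contact interaction. It is present at every sufficiently large finite range, with a critical Rabi energy that tends to $gn$ and an imbalance that tends to Eq. (1). On the strongly driven side the imbalance vanishes exactly, with no assumption about the low-energy behaviour of the Fermi sea.

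The proof of the transition uses a lattice and gives no numerical value for $R_0$. It does not determine the order of the transition inside the shrinking window around $E_{int}$, and it does not cover $g\le g_c$.

## References

[1] P. Wang et al., Phys. Rev. Lett. **109**, 095301 (2012).

[2] L. W. Cheuk et al., Phys. Rev. Lett. **109**, 095302 (2012).

[3] G. Valtolina et al., Nature Phys. **13**, 704 (2017).

[4] R. Cominotti et al., Phys. Rev. X **13**, 021037 (2023).

[5] V. Penna and L. Salasnich, New J. Phys. **19**, 043018 (2017); arXiv:1704.00483.

[6] L. Lepori and L. Salasnich, arXiv:1703.02634.

[7] V. Penna and L. Salasnich, J. Phys. B **52**, 035301 (2019).

[8] Y.-C. Lee, N. V. Prokof'ev and A. V. Chubukov, arXiv:2607.13675.

[9] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[10] E. H. Lieb, J. Math. Phys. **7**, 1016 (1966).

[11] J.-B. Bru, W. de Siqueira Pedra and K. Rodrigues Alves, arXiv:2203.01021.

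[12] M. Cassandro and E. Presutti, Markov Process. Related Fields **2**, 241 (1996); A. Bovier and M. Zahradník, J. Stat. Phys. **87**, 311 (1997).

[13] J. L. Lebowitz, A. Mazel and E. Presutti, J. Stat. Phys. **94**, 955 (1999).

[14] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[15] C. Yin and A. Lucas, arXiv:2603.13212.

[16] M. E. Fisher, Phys. Rev. **162**, 480 (1967).

[17] J. E. Björnberg and G. R. Grimmett, J. Stat. Phys. **136**, 231 (2009).

[18] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[19] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

[20] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[21] H. S. Malvar, IEEE Trans. Acoust. Speech Signal Process. **38**, 969 (1990); R. R. Coifman and Y. Meyer, C. R. Acad. Sci. Paris Sér. I **312**, 259 (1991).

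[22] T. A. Kaplan, P. Horsch and W. von der Linden, J. Phys. Soc. Jpn. **58**, 3894 (1989).
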